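# Quasiclassical negative magnetoresistance of a 2D electron gas with strong scatterers and smooth disorder: beyond the parabolic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the quasiclassical magnetoresistivity of a two-dimensional electron gas with dilute strong scatterers and smooth disorder, keeping all orders in the number of returns to a scatterer. For any ratio of the two scattering times, $\rho_{xx}(B)$ decreases monotonically and lies between two explicit Lorentzians. One of them is exact in weak fields and the other near saturation. When the strong scatterers dominate, the fall-off is governed by one universal function, for which we derive an exact representation. We obtain the $B^4$ correction to the parabolic law, the exact prefactor of the $B^{-4}\ln B$ tail, and the field under the logarithm to within 5%.

---

Negative magnetoresistance (MR) in classically strong fields is common in antidot arrays and in high-mobility two-dimensional electron gases (2DEG). The Boltzmann equation misses it because it ignores the returns of an electron to the same scatterer. When hard scatterers are the only disorder, these returns can be summed exactly [1,2].

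Real structures also contain a smooth random potential. Mirlin, Polyakov, Evers, and Wölfle [3] showed that the two kinds of disorder together produce a different negative MR. They calculated its initial parabola and estimated its further decay. The scaling analysis of Ref. [4] covers many more regimes, including logarithmic factors in the decay. Bockhorn et al. [5] extended the coefficient of the parabola to an arbitrary ratio of scattering times. Related work treats the ac response [6] and, phenomenologically, narrow samples [7]. To our knowledge, however, the dc resistivity of this model has been calculated in a controlled way only to order $B^2$. For the rest of the curve only estimates exist.

In this paper we treat the returns without expanding in their number. We reduce the kinetics to a reversible random process for the guiding center and bound its diffusion coefficient variationally over the whole fall-off. We then sum the returns exactly in the limit where the MR is large.

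We use the model of Ref. [3]. Antidots of radius $a$ are placed independently with density $n_S$. They give the mean free time $\tau_0=1/(2n_Sav_F)$, and the angular harmonics of the distribution function relax at the rates
$$\Gamma_k=(1-c_k)/\tau_0,\qquad c_k=\langle\cos k\vartheta\rangle ,$$
where $\vartheta$ is the scattering angle. The transport time is $\tau_S=1/\Gamma_1\equiv\gamma\tau_0$. For hard disks $c_k=1/(1-4k^2)$ and $\gamma=3/4$, but any integrable cross-section even in $\vartheta$ is allowed. The smooth potential enters as diffusion of the velocity direction, with transport time $\tau_L$.

We measure the field by the number of antidots inside a cyclotron circle,
$$N=\pi n_SR_c^2\propto B^{-2},\qquad R_c=v_F/\omega_c .$$
Throughout we take the dilute limit $a\to0$ at fixed $N$ and $\tau_L/\tau_S$. In this limit $\omega_c\tau_S\gg1$, and the shift of the orbit per revolution, $\delta=R_c(4\pi/\omega_c\tau_L)^{1/2}$, satisfies $a\ll\delta\ll R_c$. For $\tau_L\gg\tau_S$ this is regime (C) of Ref. [3].

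Let us recall what was found there. For $\tau_L\gg\tau_S$ the Drude resistivity $\rho_0$ acquires the correction
$$\frac{\Delta\rho_{xx}}{\rho_0}=-\frac{\omega_c^2}{\omega_0^2},\qquad \omega_0^2=2\pi n_Sv_F^2\left(\frac{2\gamma\tau_S}{\tau_L}\right)^{1/2}.\tag{1}$$
For $\omega_c\gg\omega_0$ the estimate is $\rho_{xx}/\rho_0\sim(\omega_0/\omega_c)^4$. For $N\ll1$ the resistivity saturates at $m/e^2n_e\tau_L$.

To state our results, we define a time $\tau_*$ by
$$\rho_{xx}=\frac{m}{e^2n_e}\left(\frac1{\tau_L}+\frac1{\tau_S+\tau_*}\right).\tag{2}$$
We show first that, for every $\tau_L/\tau_S$, the time $\tau_*$ is a nondecreasing function of $B$ and obeys
$$\beta\,\frac{\tau_L}{2N}\le\tau_*\le\frac{\tau_L}{2N},\tag{3}$$
where
$$\beta=\int_0^\infty\frac{2qJ_1^2(q)\,dq}{q^2+2\tau_L\sum_{k=-\infty}^{\infty}\Gamma_kJ_k^2(q)}\tag{4}$$
does not depend on $B$. The left inequality becomes an equality for $N\to\infty$, and the right one for $N\to0$.

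Second, for $\tau_L/\tau_S\to\infty$ we show that
$$\tau_*=\tau_0P(g),\qquad g=\frac{\tau_L}{2N^2\tau_0}=4\gamma^2\frac{\omega_c^4}{\omega_0^4}.\tag{5}$$
The function $P$ is independent of the cross-section and is given by Eq. (13) below. Its asymptotics are
$$P=\frac{\sqrt g}{2}+\frac{6G-1}{4\pi^2}\,g+O(g^{3/2}),\qquad g\ll1,\tag{6}$$
$$\frac1{1+P}=\frac{4\,{\rm Si}(\pi)}{\pi g}\,\ln\frac g{g_0}+o(g^{-1}),\qquad g\gg1 .\tag{7}$$
Here $G=0.916\ldots$ is Catalan's constant, ${\rm Si}(\pi)=1.852\ldots$ is the sine integral, and $5.6<g_0<6.7$. The first term of Eq. (6) reproduces Eq. (1). In Eq. (7) we claim the constants as new, not the form $B^{-4}\ln B$ (see Ref. [4]).

The picture behind these formulas is as follows. An electron can hit an antidot only when its guiding center lies on the ring of radius $R_c$ around that antidot. A collision moves the center to another point of the same ring [4]. Transport therefore requires a change of ring, and $P$ is the mean number of repeated collisions before this happens. For $g\ll1$ the center diffuses across many rings between collisions, so repetitions are rare. For $g\gg1$ it collides almost as soon as it touches a ring, and it can change rings only near their intersections. Each intersection then acts as a wedge-shaped contact, whose conductance is logarithmically large.

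We now derive these results. Angular diffusion makes the guiding center $\mathbf R$ diffuse, on times longer than the cyclotron period, with the coefficient $D=R_c^2/2\tau_L$. An orbit with $\big||\mathbf R-\mathbf r_i|-R_c\big|<a$ hits the antidot at $\mathbf r_i$ within one period. Since $\delta\gg a$, each passage leads to a hit with small probability and with a new, uniformly distributed impact parameter. Collisions therefore occur at the rate
$$\kappa\,\delta(|\mathbf R-\mathbf r_i|-R_c),\qquad \kappa=a\omega_c/\pi,$$
and each rotates $\mathbf R-\mathbf r_i$ by an independent angle $\vartheta$. The generator of this process is
$$\mathcal Lu=D\nabla^2u+\kappa\sum_i\delta(|\mathbf R-\mathbf r_i|-R_c)\left[\langle u_i(\phi+\vartheta)\rangle_\vartheta-u_i(\phi)\right],\tag{8}$$
where $u_i(\phi)=\sum_ku_{ik}e^{ik\phi}$ is the restriction of $u$ to ring $i$. The ring length per unit area is $\Lambda=2\pi R_cn_S$. The mean collision rate is $\kappa\Lambda=1/\tau_0$, as it must be.

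For $\omega_c\tau_S\gg1$, the Einstein relation gives $\rho_{xx}=(m/e^2n_e)\,2D_{xx}/R_c^2$, where $D_{xx}$ is the long-time diffusion coefficient of the process (8). The operator $\mathcal L$ is symmetric, so $D_{xx}$ equals the minimal dissipation at unit mean gradient (Dirichlet's principle, see Ref. [8]). Set $R_c=1$, so that $n_S=N/\pi$, and use a periodic box of area $\mathcal A\to\infty$. Then
$$\frac{e^2n_e}{m}\rho_{xx}=\Big\langle\min_\chi\mathcal E[x+\chi]\Big\rangle,\qquad 
\mathcal E[u]=\frac1{\mathcal A}\left[\frac1{\tau_L}\int(\nabla u)^2+\frac2{n_S}\sum_{i,k}\Gamma_k|u_{ik}|^2\right],\tag{9}$$
with $\chi$ periodic. The choice $\chi=0$ gives the Drude value. The magnetic field enters Eq. (9) only through $N$.

Monotonicity follows at once. Take a configuration with parameter $N$ and its minimizer $u$. Keep each antidot independently with probability $N'/N<1$. This produces the ensemble with parameter $N'$, in which each remaining ring has a weight larger by the factor $N/N'$. The average of $\mathcal E[u]$ over the deletions is therefore unchanged, and minimizing again can only lower it. Hence $\rho_{xx}(N')\le\rho_{xx}(N)$.

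For an upper bound on $\rho_{xx}$ we take $\chi=\sum_if(\mathbf R-\mathbf r_i)$, with a compactly supported dipole $f=f(r)\cos\phi$, and put $\eta=f(1)$. On a given ring, the other antidots produce a field of zero mean. Its $k$th harmonic has the variance $n_S\int|f_{\mathbf q}|^2J_k^2(q)\,d^2q/(2\pi)^2$. Thus
$$\langle\mathcal E\rangle=\frac1{\tau_L}+\frac{(1+\eta)^2}{\tau_S}+n_S\int\frac{d^2q}{(2\pi)^2}\,\mathcal K(q)|f_{\mathbf q}|^2,\qquad \mathcal K=\frac{q^2}{\tau_L}+2\sum_k\Gamma_kJ_k^2(q).\tag{10}$$
We have $\eta=\int 2iJ_1(q)\cos\phi_{\mathbf q}\,f_{\mathbf q}\,d^2q/(2\pi)^2$. By the Cauchy–Schwarz inequality, the infimum of the last term of Eq. (10) at fixed $\eta$ is
$$\frac{N\eta^2}{\int_0^\infty qJ_1^2\,dq/\mathcal K}=\frac{2N\eta^2}{\beta\tau_L}.$$
Minimizing over $\eta$ gives the left inequality in Eq. (3).

For the lower bound we adapt the polarization method of Hashin and Shtrikman [9]. Let $b_i=\pi^{-1}\oint\chi_i\cos\phi\,d\phi$. For any number $\sigma$,
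$$2\sum_k\Gamma_k|u_{ik}|^2\ge\frac{(1+b_i)^2}{\tau_S}\ge2\sigma(1+b_i)-\tau_S\sigma^2 .$$
After this substitution the functional (9) can be minimized separately for each Fourier component of $\chi$. We use $\langle|\sum_ie^{i\mathbf q\cdot\mathbf r_i}|^2\rangle=n_S\mathcal A$ for $\mathbf q\neq0$, and $\int_0^\infty J_1^2\,dq/q=1/2$. The result is
$$\langle\min\mathcal E\rangle\ge\frac1{\tau_L}+2\sigma-\sigma^2\left(\tau_S+\frac{\tau_L}{2N}\right).\tag{11}$$
The optimal $\sigma$ gives the right inequality in Eq. (3).

Each bound is attained at one end of the curve. For $N\to0$ the rings are isolated. A uniform gradient then excites only the harmonic $\cos\phi$, and the steps leading to Eq. (11) become equalities. The plateau is thus approached as
$$\rho_{xx}\simeq\frac{m}{e^2n_e\tau_L}\,(1+2N).$$
For $N\to\infty$ we expand in the fluctuations of the collision term. Each vertex carries a factor $1/N$, each distinct antidot carries a factor $N$, and each antidot must appear at least twice. The leading term has two vertices on one antidot. It equals $-\beta\tau_L/(2N\tau_S^2)$, which coincides with the expansion of the upper bound. For isotropic scattering this term is the parabola of Ref. [5].

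For hard disks, and for isotropic scatterers, $\Gamma_k\le1/\tau_S$. Since $\sum_kJ_k^2=1$, we get
$$\beta\ge2I_1(\mu)K_1(\mu),\qquad \mu=(2\tau_L/\tau_S)^{1/2}.$$
With $\varrho=1+\tau_L/\tau_S$, the ratio of the two bounds on $\rho_{xx}$ never exceeds $[(\sqrt\varrho+\sqrt\beta)/(1+\sqrt{\beta\varrho})]^2$. Equation (3) therefore fixes the entire curve to about $\pm5\%$ for $\tau_L=\tau_S$, where $\beta>0.56$. For $\tau_L=\tau_S/3$, where $\beta>0.73$, the accuracy is about $\pm1\%$.

The bounds separate for $\tau_L\gg\tau_S$. We treat this case by taking $\tau_L/\tau_S\to\infty$ at fixed $g=\kappa/D\Lambda$, so that $N\to\infty$. Call the motion between two collisions a flight. Its extent is of order $\max(\sqrt{D\tau_0},1/\Lambda)$ or less, which is small compared with $R_c$. This has three consequences.

(i) Only the jumps contribute to $D_{xx}$.

(ii) On the scale of a flight, the rings are straight lines forming an isotropic Poisson process of length density $\Lambda$.

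(iii) Each jump lands at a distance $\sim R_c$ from the preceding flights. Every flight thus starts on one line $\ell_0$, in a new and independent set of other lines.

Let $p$ be the probability that a flight ends on $\ell_0$. Let $\mathbf e_n$ and $\mathbf e_n'$ be the unit vectors from the antidot to the guiding center just before and just after collision $n$. Given the past, the mean of $\mathbf e_n'$ is $c_1\mathbf e_n$.

If the next collision is with the same antidot, then $\mathbf e_{n+1}=\mathbf e_n'$. Otherwise the new antidot lies on either side of its line with equal probability, because the flight does not depend on that side. The conditional mean of $\mathbf e_{n+1}$ is therefore $p\,\mathbf e_n'$. For the jumps $\mathbf j_n=\mathbf e_n'-\mathbf e_n$ this gives
$$\langle\mathbf j_0^2\rangle=2(1-c_1),\qquad\langle\mathbf j_0\cdot\mathbf j_n\rangle=-(1-c_1)^2p\,(c_1p)^{n-1}\quad(n\ge1).$$
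Summing the correlations, we find
$$\frac{e^2n_e}m\rho_{xx}=\frac1{2\tau_0}\sum_{n=-\infty}^\infty\langle\mathbf j_0\cdot\mathbf j_n\rangle=\frac{(1-c_1)(1-p)}{\tau_0(1-c_1p)}=\frac1{\tau_S+\tau_0\,p/(1-p)} .\tag{12}$$
This is Eq. (5), with $P=p/(1-p)$.

To find $p$, use units $D=\kappa=1$, in which $\Lambda=1/g$. Let the center diffuse in the presence of $\ell_0$ alone, up to the time $T$ of its first collision. Label the other lines by their angle $\theta\in(0,\pi)$ to $\ell_0$ and their offset $\xi$. Their density is $\Lambda\,d\xi\,d\theta/\pi$. A given path avoids a collision on the line $\ell$ with probability $e^{-L_\ell}$, where $L_\ell=\int_0^T\delta_\ell(\mathbf R(t))\,dt$. The Poisson average gives
$$p=\frac{P}{1+P}=\big\langle e^{-W/g}\big\rangle,\qquad W=\int\frac{d\xi\,d\theta}\pi\left(1-e^{-L_\ell}\right).\tag{13}$$
The distribution of $W$ contains no parameters. The entire MR curve is thus determined by one Laplace transform, in a variable proportional to $B^{-4}$.

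One-dimensional diffusion gives $\langle e^{-sT}\rangle=1/(1+2\sqrt s)$. Since $W\le T$, it follows that $P\ge\sqrt g/2$ for all $g$, in agreement with Eq. (3).

For $g\ll1$ it is convenient to switch to units $D=\tau_0=1$, where $\kappa=1/\Lambda=\sqrt g$. The other lines form an absorbing potential $V=\kappa\sum_\ell\delta_\ell$ with mean 1. Correlations between successive returns to $\ell_0$ first enter at order $\kappa^3$. Below this order
$$P=\kappa\int\frac{dq}{2\pi}\,\frac1{q^2+1-\Sigma(q)},$$
where the integrand is the average of $(-\nabla^2+V)^{-1}$. The leading self-energy comes from two vertices on one line:
$$\Sigma=\Lambda\kappa^2\int_0^\pi\frac{d\theta}{2\pi\sqrt{1+q^2\cos^2\theta}}=\frac{\kappa\,K(v)}{\pi\sqrt{1+q^2}},\qquad v=\frac{|q|}{\sqrt{1+q^2}} .$$
Here $K$ is the complete elliptic integral of modulus $v$. Hence
$$P=\frac\kappa2+\frac{\kappa^2}{\pi^2}\int_0^1(1-v^2)K(v)\,dv+O(\kappa^3).\tag{14}$$
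The standard integrals $\int_0^1K\,dv=2G$ and $\int_0^1v^2K\,dv=(2G+1)/4$ give Eq. (6).

For $g\gg1$ we return to $D=\kappa=1$. Expanding Eq. (13) in $1/g$ is impossible because $\langle W\rangle$ diverges. We introduce a cutoff $s\sim g^{-2}$ and write
$$g(1-p)=\big\langle We^{-sT}\big\rangle+\big\langle g(1-e^{-W/g})-We^{-sT}\big\rangle.\tag{15}$$

In the second term of Eq. (15), flights with $T<T_1\ll g^2$ contribute only $O(\sqrt{T_1}/g)$, so long flights dominate. Their durations have the density $T^{-3/2}/\sqrt\pi$. Such a flight is a single Brownian excursion away from $\ell_0$, combined with free diffusion along $\ell_0$. The lines it crosses typically have $L_\ell\gg1$. Therefore $W\simeq w\sqrt T$, where $w$ is the width, averaged over directions, of the same path rescaled to unit duration. (The link between Poisson lines and Brownian convex hulls is known from Ref. [10].) Integrating over $T$, we obtain for the second term
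$$\frac2{\sqrt\pi}\left\langle w\left[\ln\frac{g\sqrt s}w+1-\frac{\gamma_E}2\right]\right\rangle+o(1),\tag{16}$$
where $\gamma_E$ is Euler's constant.

The first term of Eq. (15) involves only one other line at a time. Let $u$ be the bounded solution of
$$(s-\nabla^2+\delta_{\ell_0}+\delta_\ell)\,u=\delta_{\ell_0}.$$
By the Feynman–Kac formula, $u=\langle e^{-sT-L_\ell}\rangle$ as a function of the starting point. The flux density emitted by $\ell_0$ is $j=1-u$. Let $y$ be the coordinate along $\ell_0$. Since $d\xi=\sin\theta\,dy$,
$$\big\langle We^{-sT}\big\rangle=\int_0^\pi\frac{d\theta}\pi\,\sin\theta\;Q(\theta),\qquad Q=\int dy\,[j(y)-j(\infty)].\tag{17}$$
We calculate $Q$ by matching two solutions at a distance $r$ from the intersection, with $1\ll r\ll s^{-1/2}$.

In the inner region we set $s=0$. Then $u-\frac12$ is odd under reflection in either bisector of the two lines, and so vanishes on them. A profile $u-\frac12=r^{-z}$ on a half-line of $\ell_0$ emits the flux density $M(z)r^{-z-1}$, where
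$$M(z)=z\cot\frac{z\theta}2+z\cot\frac{z(\pi-\theta)}2=\frac{z\sin(\pi z/2)}{\sin(z\theta/2)\,\sin[z(\pi-\theta)/2]}.\tag{18}$$
On that half-line $u-\frac12=\frac12-j$. The Mellin transform $\hat j(z)=\int_0^\infty r^{z-1}j\,dr$ therefore obeys $\hat j(z+1)=-M(z)\hat j(z)$. Its residue at $z=0$ is $j(0)=\frac12$.

The function $M$ is even and has no zeros or poles for $|{\rm Re}\,z|<2$. The solution that decays in the imaginary direction is
$$\hat j=\frac{\pi H(z)}{2\sin\pi z},\qquad H(0)=1,\qquad\frac{H'(z)}{H(z)}=\frac\pi2\int_{-\infty}^\infty\frac{\ln M(z-\frac12+it)}{\cosh^2\pi t}\,dt .\tag{19}$$
This is Nörlund's summation formula. The kernel has the Fourier transform $(k/2)/\sinh(k/2)$ and so inverts averaging over a unit interval, which gives $H(z+1)=M(z)H(z)$.

The Laurent expansion of $\hat j$ at $z=1$ shows that the two half-lines emit, within the distance $r$, the flux $M(0)[\ln r-H'(0)]$. Here $M(0)=2/\theta+2/(\pi-\theta)$. Moving the argument of $M$ in Eq. (19) to the imaginary axis gives
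$$H'(0)=\ln M(0)+S\!\left(\tfrac\theta2\right)+S\!\left(\tfrac{\pi-\theta}2\right)-S\!\left(\tfrac\pi2\right),\tag{20}$$
$$S(\alpha)=\pi\int_0^\infty\frac{\ln[\sinh(\alpha t)/\alpha t]}{\sinh^2\pi t}\,dt=2\int_0^\infty\frac{\alpha\coth\alpha t-1/t}{e^{2\pi t}-1}\,dt .\tag{21}$$

In the outer region $u=1$ on $\ell_0$ and $u=0$ on $\ell$, so the four wedges decouple. In a wedge of angle $\theta$, with $x=r\sqrt s$, the Kontorovich–Lebedev transform gives
$$u=e^{-x\sin\phi}-\frac2\pi\int_0^\infty K_{i\nu}(x)\cosh\!\left[\nu\left(\tfrac\pi2-\theta\right)\right]\frac{\sinh\nu\phi}{\sinh\nu\theta}\,d\nu .$$
The second term determines the excess flux density $j_\theta$ on the face $\phi=0$. Using $\int_0^\infty x^{z-1}K_{i\nu}\,dx=2^{z-2}|\Gamma(\frac{z+i\nu}2)|^2$, we find for $z\to0$
$$\int_0^\infty x^zj_\theta\,dr=\frac{1/z+\ln2-\gamma_E}\theta+\int_0^\infty\left[\coth\frac{\pi\nu}2\,\coth\theta\nu-1-\frac2{\pi\theta\nu^2}\right]d\nu .$$
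In the last integral we substitute $\coth(\pi\nu/2)=1+2/(e^{\pi\nu}-1)$. The part containing $(\coth\theta\nu-1/\theta\nu)/(e^{\pi\nu}-1)$ equals $S(2\theta)/\theta$, and the remainder equals $(\gamma_E-\ln4\theta)/\theta$. The excess flux beyond the distance $r$ is therefore
$$\theta^{-1}\left[S(2\theta)-\ln(2\theta r\sqrt s)\right].\tag{22}$$

We add the inner flux and the four wedges. The matching radius cancels, and
$$Q=\frac2\theta\left[\ln s^{-1/2}+\Phi(\theta)\right]+(\theta\to\pi-\theta)+o(1),$$
$$\Phi(\theta)=\ln\frac{\pi-\theta}{4\pi}+S(2\theta)-S\!\left(\tfrac\theta2\right)-S\!\left(\tfrac{\pi-\theta}2\right)+S\!\left(\tfrac\pi2\right).\tag{23}$$

Two independent checks are available. For parallel lines the problem is one-dimensional. It gives $Q\sin\theta\to2\ln(1/4\sqrt s)$, in agreement with $\Phi(0)=-\ln4$. For $\theta=\pi/2$ the variables separate. With $\lambda=\sqrt{s+q^2}$,
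$$Q=\frac8\pi\int_0^\infty\frac{dq}{(1+4q^2)(1+2\sqrt s)(1+2\lambda)(\lambda+\sqrt s)}\simeq\frac8\pi\left[\ln s^{-1/2}-1-\frac\pi4\right].$$
Equation (23) indeed gives $\Phi(\pi/2)=-1.785$.

Equations (17) and (23) yield
$$\big\langle We^{-sT}\big\rangle\simeq\frac{4\,{\rm Si}(\pi)}\pi\left[\ln s^{-1/2}+\bar\Phi\right],$$
where the bar denotes the average over $(0,\pi)$ with the weight $\sin\theta/\theta$. By elementary quadrature, the logarithm in Eq. (23) contributes $-1.899$ to $\bar\Phi$. The term $S(2\theta)$ contributes $0.176$ and the other three terms $0.023$, so $\bar\Phi=-1.70$.

The cutoff must cancel in Eq. (15), which fixes $\langle w\rangle=2\,{\rm Si}(\pi)/\sqrt\pi$. The constant ${\rm Si}(\pi)$ also occurs for Brownian convex hulls at a reflecting wall [11]. Adding Eq. (16), we arrive at Eq. (7) with
$$g_0=\langle w\rangle\,e^{\gamma_E/2-1-\bar\Phi+h}=5.62\,e^h,\qquad h=\left\langle\frac w{\langle w\rangle}\ln\frac w{\langle w\rangle}\right\rangle.\tag{24}$$

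It remains to bound the pure number $h$. Jensen's inequality gives $1\le e^h\le\langle w^2\rangle/\langle w\rangle^2$. The excursion is the modulus of a three-dimensional Brownian bridge [12]. Hence $w$ is an even functional of a four-dimensional Brownian motion with variance $2t$ per component.

Shift that motion by a function $(\mathbf k_\perp,k_\parallel)$. The width in the direction at angle $\alpha$ to the normal of $\ell_0$ changes by at most $|\cos\alpha|\,\|\dot{\mathbf k}_\perp\|_2+|\sin\alpha|\,\|\dot k_\parallel\|_2$. Averaging over $\alpha$ shows that $w$ has Lipschitz constant at most $4/\pi$ with respect to unit white noise.

An even functional has no linear term in its Hermite expansion. Its variance is therefore at most half of its mean squared gradient, here at most $8/\pi^2$. Thus
$$1\le e^h\le1+\frac{2}{\pi\,{\rm Si}^2(\pi)}<1.19,$$
which gives the range of $g_0$ stated after Eq. (7).

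For hard disks with $\tau_L\gg\tau_S$, our results read
$$\frac{\rho_{xx}}{\rho_0}\simeq\begin{cases}\left[1+(\omega_c/\omega_0)^2+0.342\,(\omega_c/\omega_0)^4\right]^{-1},&\omega_c\ll\omega_0,\\[4pt]3.14\,(\omega_0/\omega_c)^4\,\ln(\omega_c/\omega_1),&\omega_c\gg\omega_0,\end{cases}\tag{25}$$
with $1.25<\omega_1/\omega_0<1.32$.

We now summarize the conditions of validity. The reduction to Eq. (8) requires $\omega_c\tau_{S},\omega_c\tau_L\gg1$. It also requires $\delta$ to exceed both $a$ and the correlation radius of the smooth potential. It therefore excludes the Lorentz-gas regime $\delta\lesssim a$ and the adiabatic regime of Ref. [4]. Within Eq. (8), monotonicity and the bounds (3) are exact inequalities.

Equations (5)–(7) describe the limit $N\to\infty$ at fixed $g$. At finite $N$, property (iii) also requires $P\ll N$. We expect Eq. (7) to hold beyond this condition as long as $N\gg1$, because each ring averages over about $8N$ intersections, but we have not derived this. We have also not reduced Eq. (13) to closed form for $g\sim1$, and $h$ is only bounded.

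Finally, we turn to experiment. The plateau and the height of the peak give $\tau_L$ and $\tau_S$. By Eq. (3), the peak falls to half its height at a frequency $\omega_{1/2}$ that satisfies
$$\beta\,\frac{\omega_{1/2}^2\tau_L}{2\pi v_F^2\tau_S}\le n_S\le\frac{\omega_{1/2}^2\tau_L}{2\pi v_F^2\tau_S}.$$
This brackets the density of strong scatterers without a fit to the curvature.

As an example, take the high-mobility parameters used in Ref. [3]: $n_e=2\times10^{11}\,{\rm cm}^{-2}$, $n_S=(2\,\mu{\rm m})^{-2}$, $v_F\tau_S=80\,\mu$m, and $\tau_L=10\tau_S$. Then $N=1$ at 65 mT, where $\delta\simeq150$ nm and $a\simeq20$ nm. The bounds place the half-height field between 29 and 63 mT. Equation (6) gives about 50 mT, although $N$ is not large there.

In conclusion, we have calculated the negative MR of a 2DEG with dilute strong scatterers and smooth disorder beyond the lowest order in the returns. The resistivity is monotonic and is confined between two Lorentzians, which nearly coincide for $\tau_L\lesssim\tau_S$. For $\tau_L\gg\tau_S$, the returns add the time $\tau_0P(g)$ to the transport time. The function $P$ is universal, and we have determined it to two orders in both weak and strong fields.

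---

[1] E. M. Baskin, L. N. Magarill, and M. V. Entin, Sov. Phys. JETP **48**, 365 (1978).

[2] A. V. Bobylev, F. A. Maaø, A. Hansen, and E. H. Hauge, Phys. Rev. Lett. **75**, 197 (1995).

[3] A. D. Mirlin, D. G. Polyakov, F. Evers, and P. Wölfle, Phys. Rev. Lett. **87**, 126805 (2001).

[4] D. G. Polyakov, F. Evers, A. D. Mirlin, and P. Wölfle, Phys. Rev. B **64**, 205306 (2001).

[5] L. Bockhorn, I. V. Gornyi, D. Schuh, C. Reichl, W. Wegscheider, and R. J. Haug, Phys. Rev. B **90**, 165434 (2014), Eqs. (3) and (4) of arXiv:1401.7940.

[6] I. A. Dmitriev, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. B **70**, 165305 (2004).

[7] D. R. Raskulov, K. A. Baryshnikov, and P. S. Alekseev, arXiv:2609.04097.

[8] A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[9] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962).

[10] A. Goldman, Probab. Theory Relat. Fields **105**, 57 (1996).

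[11] M. Chupeau, O. Bénichou, and S. N. Majumdar, Phys. Rev. E **91**, 050104 (2015).

[12] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, Berlin, 1999), Chap. XII.
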